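\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\bpz}{\mathrm{bpz}}
\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}

\title{Type II Superstring Field Theory: Local Kinetic Terms and the Minimal Number of Spurious States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known BV master actions of type II superstring field theory either have a non-local kinetic term in the R-R sector or contain an infinite tower of spurious free fields. We show that both can be avoided. For Minkowski backgrounds of dimension $3\le D\le10$, we construct a quantum master action in the small Hilbert space whose kinetic term and symplectic form are local and Poincar\'e covariant, with finitely many fields at each mass level. Its Feynman diagrams are those of Sen's theory. At non-zero momentum it has no spurious states for type IIA in ten dimensions, or for any background with $D\ne6,10$. For type IIB in ten dimensions the only spurious states are the $35$ states of one decoupled chiral four-form. In every background the number of spurious states is the smallest possible.
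\end{abstract}

\section{Introduction and Summary}\label{sec:intro}
A BV master action for closed strings has two ingredients, a set of vertices and an odd symplectic form \cite{Zwiebach}. For the superstring, sewing two Ramond punctures produces a picture changing operator, and this operator has to be inverted to obtain the symplectic form. Jur\v co and M\"unster \cite{JM}, building on \cite{Yeh}, did so on a restricted state space and outlined a master action for the type II string. Their symplectic form is local in three sectors. In the R-R sector it contains $G_0^{-1}\ti G_0^{-1}$, so it is non-local at every mass level and degenerates on-shell. They suggested that this is related to the difficulty of writing an action for a self-dual field strength.

Restricted state spaces later led to complete actions for open superstrings \cite{KO,EOT} and to classical actions for the type II string \cite{KS,Kunitomo}. The R-R kinetic term remained non-local, and the non-local inverse picture changing operator responsible for it was considered likely to be unavoidable \cite{KS}. Sen \cite{Sen} obtained a local kinetic term, and a quantum master action to all genera, by introducing a second string field. This adds a free copy of every physical state. The second field can be confined to the R-R sector \cite{KS}, but an infinite tower of spurious particles remains. Its massless part is studied in \cite{MZ,Hull}. An earlier free R-R action \cite{Berkovits} uses infinitely many massless fields. To our knowledge, no local covariant kinetic term with just the physical spectrum has been available in the interacting theory, even for type IIA, which has no self-dual field.

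In this paper we construct one. Table \ref{tab:compare} shows the result in ten dimensions. In general, let $n_+$ and $n_-$ be the numbers of massless R-R fields with self-dual and anti-self-dual field strength, and set
\be\label{eq:nu}
\nu=|n_+-n_-|\quad\text{for } D=6,10,\qquad \nu=0\quad\text{otherwise}.
\ee
Our action has exactly $\nu$ spurious chiral forms and no other spurious states (theorem \ref{thm:main}). No local covariant action with finitely many massless fields has fewer (theorem \ref{thm:bound}). Throughout, ``local'' refers to the kinetic term and the symplectic form. The vertices have the usual exponential dependence on momentum.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c}
 & R-R kinetic term & spurious states, IIA & spurious states, IIB\\\hline\hline
\cite{JM,KS,Kunitomo} & non-local & none & none\\
\cite{Sen} & local & infinitely many & infinitely many\\
this paper & local & none & $35$ (minimal)
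\end{tabular}
\caption{Type II actions in ten dimensions, at non-zero momentum.}\label{tab:compare}
\end{table}

The construction rests on the observation that locality of the kinetic term depends on contact terms in the propagator. At a massive R-R level the propagator $\Pi(p)$ has a non-local inverse, but the inverse of $\Pi(p)+\Pi(0)$ is a first order differential operator. It is of Duffin--Kemmer--Petiau type \cite{Duffin,Kemmer}. At the massless level, $\Pi$ differs by a contact term from the propagator of ordinary field strengths. Contact terms can be compensated by auxiliary fields, so the vertices need not be changed.

Two field theory ideas are borrowed. One can describe a chiral form by coupling only the self-dual half of an ordinary form, as in \cite{Witten5}. That an unpaired chiral form has no covariant quadratic action goes back to Marcus and Schwarz \cite{MS}. We claim no novelty for this obstruction, but we prove the quantitative version that we need. The new result is the construction of the full master action that attains the bound.

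Section \ref{sec:states} describes the state space and lists the results taken from the literature. These include the existence of vertices, for which we rely on \cite{Sen,SW}. The minimal area conjecture of \cite{JM} is not used. In section \ref{sec:real} we define local realizations and introduce the auxiliary fields. Section \ref{sec:kinetic} constructs the kinetic terms. Section \ref{sec:master} treats the master equation and its algebraic structure, and section \ref{sec:bound} proves the lower bound. Appendix \ref{app:pco} compares the two picture changing operators in use, and appendix \ref{app:sig} contains a lemma on covariant kinetic operators.

\section{State Space and Algebraic BV Structure}\label{sec:states}
A background consists of $\R^{1,D-1}$, $3\le D\le 10$, and a unitary internal superconformal field theory with discrete spectrum, together with a type II GSO projection. Let $C$ be the space of GSO projected states in the small Hilbert space with $b_0^-=L_0^-=0$, in the conventional pictures $-1$ (NS) and $-\frac12$ (R). The degree of a state is its ghost number minus two. We use mostly plus signature and units in which
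\[
L_0=\ti L_0=L:=p^2+m^2\qquad\text{on } C .
\]
The operator $b:=b_0=\ti b_0$ on $C$ satisfies $\{Q,b\}=L$. A \emph{level} is the part of $C$ with given sector and given $m^2$. We work with one level at a time.

We impose the usual reality condition \cite{SenReal}, so that the components of the string field are real spacetime fields. Each level is then a free graded module over
\[
\D=\R[\partial_0,\dots,\partial_{D-1}],\qquad p=-i\partial .
\]
It has finite rank in each degree, and its degree is bounded below. A map is \emph{local} if its entries lie in $\D$. Unless we complexify explicitly, maps are real and Lorentz covariant. Signs follow the Koszul rule. We write $C^\vee$ for the dual module, $f^\dagger$ for the formal adjoint of $f$, and $C_p$ for the complex at momentum $p$.

A \emph{bivector} is a tensor $T$ with two legs in $C$, carrying momenta $p$ and $-p$, whose entries are rational in $p$. We also regard it as an operator $C^\vee\to C$. A bivector of given degree has finitely many entries at each level. The action of $Q$ on both legs is denoted by $Q\cdot T$. A chain map $f$ sends $T$ to $f_*T=(f\otimes f)T$, and $f_*$ commutes with $Q$.

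Sewing defines the local symmetric bivector $P$ of degree one, and the Siegel gauge propagator $\Pi$:
\be\label{eq:P}
P=b_0^-\,\cG\,\bpz^{-1},\qquad \Pi=\frac{b\,P}{L},\qquad Q\cdot P=0,\qquad Q\cdot\Pi=P .
\ee
Both are real, and $\Pi$ is symmetric. Here $\cG=1,\,X,\,\ti X,\,X\ti X$ in the NS-NS, R-NS, NS-R and R-R sector. There are two choices for $X$. Sen uses the zero mode $X_0$ of the local picture changing operator. The geometric choice of \cite{JM,KO} is, up to normalization,
\be\label{eq:X}
X=-\delta(\beta_0)G_0+\delta'(\beta_0)b_0 .
\ee
Our results hold for both. Contraction with $P$ defines a BV operator $\Delta_P$ and a bracket $(\cdot,\cdot)_P$ on functionals of the string field. Neither requires $P$ to be invertible.

We take two results from the literature.
\begin{itemize}
\item[(A)] \emph{Vertices} \cite{Sen,SW,SenReal}. There is a real Poincar\'e invariant functional $I(\Psi)=\sum_{g,n}\frac{\hbar^g}{n!}I_{g,n}(\Psi^n)$ on $C$ satisfying
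\be\label{eq:QME}
QI+\hbar\Delta_PI+\tfrac12(I,I)_P=0 ,
\ee
whose Feynman diagrams with propagator $\Pi$ give the superstring amplitudes. The cited construction uses $X_0$. Any other solution of (\ref{eq:QME}) on $C$, for either choice of $X$, can be used in its place.
\item[(B)] \emph{No-ghost theorem} \cite{Polchinski,SenUnit}. For real $p\neq0$ the cohomology of $C_p$ lies in degrees $0$ and $1$. At the massless bosonic levels, the residue of $\Pi$ at $L=0$ is a semi-definite Hermitian form on conserved sources of degree zero. Its sign is the same in the NS-NS and R-R sectors, and its non-degenerate quotient is dual to $H^0(C_p)$.
\end{itemize}

We also need the dependence on the ghost zero modes. Let $\hat V$ be the space of states at a given level, before the GSO projection, which are annihilated by $b_0,\ti b_0$ and by $\beta_0,\ti\beta_0$ when these are present. Let $V$ be its GSO even part. Both have finite rank. Put $c=c_0+\ti c_0$, $\gamma=\gamma_0$ and $\ti\gamma=\ti\gamma_0$. An R-R level is the GSO even part of $\hat V[\gamma,\ti\gamma]\oplus c\,\hat V[\gamma,\ti\gamma]$. Collecting the zero modes in the BRST charge gives $Q=Q_0+Q_1$, where
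\be\label{eq:Q0}
Q_0=cL+\gamma G+\ti\gamma\ti G-(\gamma^2+\ti\gamma^2)\partial_c,\qquad G^2=\ti G^2=L,\qquad \{G,\ti G\}=0 .
\ee
The operators $G,\ti G$ are $G_0,\ti G_0$ with the ghost zero modes removed, and they anticommute with $c$. In the mixed sectors we omit $\gamma,G$ or $\ti\gamma,\ti G$.

The operator $Q_0$ squares to zero and preserves the ghost number of the non-zero modes. The remainder $Q_1$ strictly raises this number, which has a finite range at each level. The only ghost zero modes in $Q_1$ are $b_0,\ti b_0,\beta_0,\ti\beta_0$, and hence
\be\label{eq:Q1}
Q_1V\subset V .
\ee
We write $C^{(k)}$ for the part of polynomial degree $k$ in $c,\gamma,\ti\gamma$. Thus $C^{(0)}=V$ and $Q_0C^{(k)}\subset C^{(k+1)}$.

The multiples of $c$ and of $\gamma^2+\ti\gamma^2$ form a $Q_0$-contractible subcomplex, since the last term of (\ref{eq:Q0}) maps the former isomorphically onto the latter, modulo $c$. In the R-NS sector the quotient is $\hat V[\gamma]/(\gamma^2)$. In the R-R sector we complexify and set
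\[
u=\gamma-i\ti\gamma,\qquad v=\gamma+i\ti\gamma,\qquad d=\tfrac12(G+i\ti G),\qquad \delta=\tfrac12(G-i\ti G).
\]
Then $d^2=\delta^2=0$, $\{d,\delta\}=L$ and
\be\label{eq:Quv}
Q_0=cL+ud+v\delta-uv\,\partial_c .
\ee
The quotient is $\hat V[u,v]/(uv)$. In degree $k\geq1$ it equals $u^k\hat V\oplus v^k\hat V$, with differential $ud\oplus v\delta$. Consequently,
\be\label{eq:exact}
\text{if $d$ and $\delta$ are exact on $\hat V$, then $Q_0$ is exact at $C^{(k)}$ for $k\ge2$.}
\ee

Finally, for the choice (\ref{eq:X}), the factor $b_0\ti b_0$ in (\ref{eq:P}) removes all terms of $X$ and $\ti X$ that contain $b_0$ or $\ti b_0$. What remains is the propagator of perturbation theory \cite{WittenPert}. It has both legs in $V$:
\be\label{eq:Pi}
\Pi=\frac{GJ}{L}\quad\text{(R-NS)},\qquad \Pi=\frac{\ti GJ}{L}\quad\text{(NS-R)},\qquad \Pi=\frac{G\ti GJ}{L}\quad\text{(R-R)} .
\ee
Here $J$ is, up to a constant, the inverse bpz product of the matter fields and the non-zero ghost modes. It is a momentum independent isomorphism from $V^\vee$ onto the appropriate GSO sector of $\hat V$.

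\section{Local Realizations and Auxiliary Fields}\label{sec:real}
A \emph{free BV theory} is a free graded $\D$-module $E$ of finite rank, with a local differential $Q$ and a local, symmetric, $Q$-closed bivector $\Omega$ of degree one that has a local inverse $\omega$. Its action is $\frac12\omega(Qe,e)$. Since $\Omega$ pairs degree $k$ with degree $1-k$, it identifies $E^{\geq1}$ with the dual of $E^{\le0}$. After this local change of basis for the antifields, $\omega$ is the constant Darboux form. A \emph{propagator} is a symmetric bivector $\Pi_E$ of degree zero with $Q\cdot\Pi_E=\Omega$.

\begin{Def}
A local realization of a level of $C$ is a free BV theory $E$ with a propagator $\Pi_E$ and a local chain map $f:E\to C$, such that $L\Pi_E$ is local and $f_*\Pi_E=\Pi$.
\end{Def}

Applying $Q$ shows that a realization satisfies
\be\label{eq:fOmega}
f_*\Omega=P .
\ee
The \emph{spurious states} are the kernel of the map induced by $f$ on cohomology. Sen's action satisfies (\ref{eq:fOmega}) with $E$ the sum of $C$ and its shifted dual, and $f$ the projection to $C$. Our task is to find a smaller $E$.

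It suffices to match the propagators approximately. Call a bivector of degree zero \emph{negligible} if it equals $h+Q\cdot\lambda$, with $h$ and $\lambda$ symmetric, and $h$ and $L\lambda$ local.

\begin{Lem}\label{lem:aux}
Let $E$ be a free BV theory with a propagator $\Pi_E$ such that $L\Pi_E$ is local, and let $f:E\to C$ be a local chain map. If $\Pi-f_*\Pi_E$ is negligible, then $f$ extends to a local realization $E\oplus A\to C$, where $A$ is contractible and its action contains no derivatives.
\end{Lem}

\begin{proof}
Write $\Pi-f_*\Pi_E=h+Q\cdot\lambda$. Choose a finite dimensional graded Lorentz invariant space $W$ of basis states such that the legs of $h$ and $\lambda$ lie in its span. Let $w_i$ and $w^i$ be dual bases of $W$ and $W^*$. Let $A$ be the free module on $w_i$, $w^i$ and further generators $Qw_i$, $Qw^i$. It is contractible.

Let $e_A$ be the symmetrization of $\sum_iw_i\otimes w^i$, and put $\Omega_A=Q\cdot e_A$. This bivector pairs $Qw_i$ with $w^i$ and $w_i$ with $Qw^i$. It is therefore constant and invertible.

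Write $h=\sum_iw_i\otimes h^i$. Define a chain map $j:A\to C$ by $j(w_i)=w_i$ and $j(w^i)=h^i$, with $j(Qw)=Qj(w)$. As $h$ is symmetric, $j_*e_A=h$. Let $\hat\lambda$ be $\lambda$ regarded as a bivector on the generators $w_i$ of $A$, so that $j_*\hat\lambda=\lambda$. Then
\[
\Pi_A=e_A+Q\cdot\hat\lambda
\]
is a propagator of $A$, $L\Pi_A$ is local, and $j_*\Pi_A=h+Q\cdot\lambda$. Hence $(f,j)$ maps $\Pi_E+\Pi_A$ to $\Pi$.
\end{proof}

The fields in $A$ are auxiliary and do not affect the cohomology. By appendix \ref{app:pco}, the propagators for $X_0$ and for (\ref{eq:X}) differ by a negligible bivector. We may therefore use (\ref{eq:Pi}) in the next section.

\section{Kinetic Terms}\label{sec:kinetic}
In the NS-NS sector each level has finite rank and $P$ has the inverse $\bpz(\cdot,c_0^-\cdot)$, up to normalization. There we take $E=C$. The mixed sectors and the massive R-R levels are covered by a common criterion, and the massless R-R level is treated separately.

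\subsection{Restricted state spaces}
\begin{Lem}\label{lem:res}
Consider a level with at least one Ramond side. Suppose that $Q_0$ is exact at $C^{(k)}$ for $k\ge2$. Suppose further that there is a local symmetric bivector $B$ of degree zero on $V$ such that
\begin{itemize}
\item[(i)] $\Pi+B:V^\vee\to V$ has a local inverse $K$,
\item[(ii)] $K=\ell\circ Q_0|_V$ for a local map $\ell:C^{(1)}\to V^\vee$.
\end{itemize}
Put $t=Q_0\circ(\Pi+B):V^\vee\to C^{(1)}$. Then
\be\label{eq:E}
E=V\oplus t(V^\vee),\qquad \Omega=P+Q\cdot B,\qquad \Pi_E=\Pi+B
\ee
is a free BV theory with propagator, and the inclusion $E\subset C$ is a homotopy equivalence.
\end{Lem}

\begin{proof}
The map $t$ is local. Indeed, $Q_0$ acts on $V$ as $cL+\gamma G+\ti\gamma\ti G$, and each term cancels the pole of (\ref{eq:Pi}) because $G^2=\ti G^2=L$. By (ii), $\ell t=1$. So $E$ is a free direct summand of $C$, and in particular
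\be\label{eq:sat}
z\in C,\quad L^kz\in E\quad\Longrightarrow\quad z\in E .
\ee

We have $Q_0|_V=tK$. Together with (\ref{eq:Q1}) this gives $QV\subset E$. After inverting $L$, the operator $K$ is invertible, so that $E=V+QV$, which is closed under $Q$. By (\ref{eq:sat}), $E$ is closed under $Q$ without inverting $L$.

The bivector $\Omega=Q\cdot K^{-1}$ is local and closed, and its legs lie in $E$. Acting with $Q_0$ on one leg of $K^{-1}$ gives the canonical pairing of $t(V^\vee)$ with $V$. Acting with $Q_1$ gives a bivector $\Theta$ with both legs in $V$. With respect to (\ref{eq:E}), and up to Koszul signs,
\[
\Omega=\begin{pmatrix}\Theta&1\\1&0\end{pmatrix}.
\]
Since $\Omega$ is local, so is $\Theta$. Hence $\Omega$ has a local inverse.

It remains to study $C/E$. If $z\in C^{(1)}$ and $Q_0z=0$, then $Lz=Q_0bz=tKbz$, so $z\in E$ by (\ref{eq:sat}). Conversely $Q_0t=0$. Thus $t(V^\vee)$ is the space of $Q_0$-cocycles in $C^{(1)}$, and the exactness hypothesis shows that $C/E$ is $Q_0$-acyclic. The filtration by the ghost number of the non-zero modes is finite and is raised by $Q_1$. So $C/E$ is $Q$-acyclic as well. An acyclic complex of projective modules over a polynomial ring is contractible, which proves the last claim.
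\end{proof}

In the R-NS sector the exactness hypothesis holds, because $\hat V[\gamma]/(\gamma^2)$ has no terms of degree two or more. We take
\[
B=0,\qquad K=J^{-1}G,\qquad \ell(\gamma\phi+c\phi')=J^{-1}\phi .
\]
Then $t=(\gamma+cG)J$, and we recover the known restricted state space \cite{JM,KS}. The NS-R sector is the same with left and right exchanged.

\subsection{Massive R-R levels}\label{sec:massive}
We separate the momentum dependence of the supercurrents,
\[
G=\slash\!\!\!p+\Gamma,\qquad \ti G=\ti{\slash\!\!\!p}+\ti\Gamma ,
\]
where $\slash\!\!\!p$ and $\ti{\slash\!\!\!p}$ are proportional to $p\cdot\psi_0$ and $p\cdot\ti\psi_0$. The momentum independent operators $\Gamma,\ti\Gamma$ contain the oscillators, including those of the ghosts, and the internal supercurrents. Left and right movers anticommute. Comparing powers of $p$ in (\ref{eq:Q0}), we see that the four operators $\slash\!\!\!p,\ti{\slash\!\!\!p},\Gamma,\ti\Gamma$ anticommute pairwise, with squares $p^2,p^2,m^2,m^2$.

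Let $m^2\neq0$. Then
\[
\Big\{d,\frac{\Gamma-i\ti\Gamma}{2m^2}\Big\}=\Big\{\delta,\frac{\Gamma+i\ti\Gamma}{2m^2}\Big\}=1 ,
\]
so (\ref{eq:exact}) gives the exactness hypothesis of lemma \ref{lem:res}. For the contact term we choose the propagator at zero momentum,
\be\label{eq:B}
B=\Pi(0)=\frac{\Gamma\ti\Gamma J}{m^2}.
\ee
It is constant, real, symmetric and invertible. Define operators on $V$ by
\[
\alpha=\slash\!\!\!p\,\Gamma^{-1},\qquad \ti\alpha=\ti{\slash\!\!\!p}\,\ti\Gamma^{-1},\qquad \rho=\tfrac12(\alpha+\ti\alpha),\qquad x=-\frac{p^2}{m^2}.
\]
The operators $\alpha,\ti\alpha$ commute, and $\alpha^2=\ti\alpha^2=x$. Therefore
\be\label{eq:DKP}
\alpha\ti\alpha=2\rho^2-x,\qquad \rho^3=x\rho .
\ee
The second relation is the Duffin--Kemmer--Petiau identity. It gives $(1-\rho)(\rho+\rho^2)=(1-x)\rho$, and hence
\[
(1-\rho)^{-1}=1+\frac{\rho+\rho^2}{1-x}.
\]
Now $G=(1+\alpha)\Gamma$ and $\ti G=(1+\ti\alpha)\ti\Gamma$, the operator $\Gamma$ commutes with $\ti\alpha$, and $L=m^2(1-x)$. From (\ref{eq:Pi}) and (\ref{eq:DKP}) we obtain
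\[
\Pi=\frac{(1+\alpha)(1+\ti\alpha)}{1-x}\,B=\Big(1+2\,\frac{\rho+\rho^2}{1-x}\Big)B=\big(2(1-\rho)^{-1}-1\big)B .
\]
Since $\Gamma^{-1}G=1-\alpha$ and $\ti\Gamma^{-1}\ti G=1-\ti\alpha$, it follows that
\be\label{eq:K}
\boxed{\;K=\big(\Pi(p)+\Pi(0)\big)^{-1}=\tfrac12B^{-1}(1-\rho)=\tfrac14B^{-1}\big(\Gamma^{-1}G+\ti\Gamma^{-1}\ti G\big).\;}
\ee
This is a first order differential operator, which proves (i). Condition (ii) holds for
\[
\ell(\gamma\phi+\ti\gamma\phi'+c\phi'')=\tfrac14B^{-1}\big(\Gamma^{-1}\phi+\ti\Gamma^{-1}\phi'\big),
\]
or for its real part, since $K$ and $Q_0$ are real.

Lemma \ref{lem:res} thus applies at every massive R-R level. The discrepancy $\Pi_E-\Pi=B$ is negligible. Off-shell, $E$ equals $V+QV$, which is the restricted state space of \cite{JM,KS}. The difference from those works is the exact term $Q\cdot B$ in (\ref{eq:E}), which makes the symplectic form local and non-degenerate on the mass shell.

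\subsection{The massless R-R level}\label{sec:massless}
For $m^2=0$ no oscillators are excited, so $Q=Q_0$. Unitarity of the internal theory gives $\Gamma=\ti\Gamma=0$. The zero modes $\psi_0^\mu\pm i\ti\psi_0^\mu$ are creation and annihilation operators for differential forms. After complexification,
\[
\hat V\cong\Lambda\otimes U,\qquad \Lambda=\bigoplus_k\Lambda^k ,
\]
where the Lorentz group acts trivially on $U$, and $d$ and $\delta$ are the exterior derivative and its adjoint. We have
\[
G\ti G=iL\,r,\qquad r=\frac{d\delta-\delta d}{L}=\frac{2d\delta}{L}-1 .
\]
The operator $r$ is symmetric, preserves the form degree and anticommutes with the Hodge star.

\paragraph{Normal form of the propagator.}
As a real representation, $V$ is a sum of spaces $\Lambda^k$ with $k<D/2$ and of irreducible summands of $\Lambda^{D/2}$. Constant covariant maps between spaces of forms are combinations of $1$ and $*$. By (\ref{eq:Pi}), $\Pi$ is $r$ composed with such maps. So it is block diagonal in $k\le D/2$, and it is invertible off-shell. We identify forms with their duals using the metric, and distinguish three cases.
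\begin{itemize}
\item[(a)] For $k<D/2$ the block is $r\otimes M$, with $M$ real, symmetric and invertible. We bring $M$ to diagonal form with entries $\pm1$. For $k=0$ the block is constant.
\item[(b)] For $k=D/2$ and $D=4,8$, the operator $*$ is symmetric and $*^2=-1$. The block is $Hr$, where the matrix $H$ has entries in $\R[*]\cong\C$. Since $r*=-*r$, symmetry of $\Pi$ says that $H$ is Hermitian, and a change of basis $Z$ acts by $H\mapsto ZH\bar Z^T$. Again we bring $H$ to diagonal form with entries $\pm1$.
\item[(c)] For $k=D/2$ and $D=6,10$, this part of $V$ is $\Lambda_+\otimes\R^{n_+}\oplus\Lambda_-\otimes\R^{n_-}$. The dual of $\Lambda_\pm$ is $\Lambda_\mp$, and $r$ maps $\Lambda_\mp$ to $\Lambda_\pm$. So the block is $r\otimes M_+\oplus r\otimes M_-$ with $M_\pm$ real and symmetric. Choose bases $e_a^\pm$ in which $M_\pm$ are diagonal with entries $\pm1$.
\end{itemize}
For $k\geq1$ the residue $2d\delta$ of $r$ is positive semi-definite on the light cone. By (B), all the diagonal entries with $k\ge1$ therefore have a common sign $\epsilon$.

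In cases (a) and (b), let $\iota_a:\Lambda^{k_a}\to V$ be the inclusions of the summands with $k_a\geq1$. In case (c) we combine the two chiralities:
\be\label{eq:pair}
\iota_aF=F_+\otimes e_a^++F_-\otimes e_a^-,\qquad 1\le a\le\max(n_+,n_-),
\ee
where $e_a^\pm=0$ for $a>n_\pm$. In all cases we arrive at
\be\label{eq:normal}
\Pi=\epsilon\sum_a\iota_a\,r\,\iota_a^\dagger+\text{constant}.
\ee

\paragraph{Potentials.}
Let $\mathcal M_k$ be the usual BV complex of a $(k-1)$-form potential $A$,
\[
\Lambda^0\xrightarrow{\,d\,}\cdots\xrightarrow{\,d\,}\Lambda^{k-1}\xrightarrow{\,\delta d\,}\Lambda^{k-1}\xrightarrow{\,\delta\,}\cdots\xrightarrow{\,\delta\,}\Lambda^0 ,
\]
with $A$ in degree zero. Its Feynman gauge propagator has the components $1/L$, $\delta/L$ and $d/L$, the first being the propagator of $A$. We set
\[
E=\bigoplus_a\mathcal M_{k_a},
\]
with the standard bivector and propagator multiplied by $2\epsilon$.

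To map $E$ to $C$, we first define a map $\hat f$ from $\mathcal M_k$ to $\Lambda[u,v]\oplus c\,\Lambda[u,v]$. It vanishes in negative degrees. On $A$, and on an element $y$ of degree $j\ge1$, it is
\be\label{eq:fhat}
\hat f(A)=dA,\qquad \hat f(y)=v^{j-1}(v+cd)\,y .
\ee
From (\ref{eq:Quv}) we compute
\begin{align*}
Q\,dA&=v\,\delta dA+cL\,dA=(v+cd)\,\delta dA,\\
Q\,(v+cd)y&=v^2\delta y+vc\,(L-\delta d)y=v(v+cd)\,\delta y .
\end{align*}
Together with $d^2=0$, this shows that $\hat f$ is a chain map. With suitable degree dependent signs, the Hodge star intertwines $d$ and $\delta$. Combining it with $u\leftrightarrow v$ gives a second chain map, which sends $A$ to $*dA$.

Each $\iota_a$ has the form $1\otimes\eta+*\otimes\eta'$ with $\eta,\eta'\in U$. We take the corresponding combination of the two chain maps, apply the GSO projector and take the real part. These operations commute with $Q$. They do not change the component of degree zero, which is already real and GSO even. The result is a local chain map $f:E\to C$ with
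\[
f(A)=\sum_a\iota_a\,dA_a .
\]
Since $f$ vanishes in negative degrees, only the propagator of $A$ contributes to $f_*\Pi_E$:
\[
f_*\Pi_E=2\epsilon\sum_a\iota_a\frac{d\delta}{L}\iota_a^\dagger=\epsilon\sum_a\iota_a(r+1)\iota_a^\dagger .
\]
By (\ref{eq:normal}) this differs from $\Pi$ by a constant, which is negligible.

\paragraph{Cohomology.}
For $p^2\ne0$ both complexes are acyclic. Let $p\neq0$ be null. Then $d$ and $\delta$ are exact on forms, so by (\ref{eq:exact}) both $E_p$ and $C_p$ have cohomology only in degrees $0$ and $1$. Moreover
\[
H^0(C_p)=\{F\in V: dF=\delta F=0\},
\]
and $d$ identifies $H^0$ of $\mathcal M_k$ with the closed and co-closed $k$-forms. This condition is preserved by $*$, and it has no solutions for $k=0$. Hence $f$ is surjective on $H^0$.

The kernel arises only from the $\nu$ potentials in (\ref{eq:pair}) for which one of $e_a^\pm$ vanishes. It consists of their solutions with field strength of the missing chirality. Each such potential contributes one of the representations $\sigma_\pm$ of $\mathrm{Spin}(D-2)$ on self-dual or anti-self-dual forms. These have dimension $3$ for $D=6$ and $35$ for $D=10$.

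The map on $H^1$ is the same as that on $H^0$. To see this, extend $p$ to a real line $p(s)$ with $p(0)=p$ and $p(s)^2=s$. Let $\cO$ be the ring of germs of complex valued analytic functions of the real variable $s$. For a complex $Y$, let $Y_\cO$ be its restriction to this line. If $L=s$ acts null-homotopically, as it does on $E$ and $C$, the sequence $0\to Y_\cO\xrightarrow{s}Y_\cO\to Y_p\to0$ gives exact sequences
\[
0\to H^i(Y_\cO)\to H^i(Y_p)\to H^{i+1}(Y_\cO)\to0 .
\]
When $H(Y_p)$ lies in degrees $0$ and $1$, we obtain natural isomorphisms
\be\label{eq:bock}
H^0(Y_p)\cong H^1(Y_\cO)\cong H^1(Y_p).
\ee
Table \ref{tab:massless} lists the outcome in ten dimensions.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c}
 & $V$ & potentials & spurious states\\\hline\hline
IIA & $\Lambda^0\oplus\Lambda^2\oplus\Lambda^4$ & $A_1,\ A_3$ & none\\
IIB & $\Lambda^1\oplus\Lambda^3\oplus\Lambda^5_+$ & $A_0,\ A_2,\ A_4$ & solutions with $(dA_4)_+=0$
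\end{tabular}
\caption{The massless R-R level for $D=10$. Subscripts denote form degrees.}\label{tab:massless}
\end{table}

\section{Vertices and BV Master Equation}\label{sec:master}
We apply lemma \ref{lem:aux} at every level and sum over levels. From now on $E$, $f$, $\Omega$ and $\Pi_E$ denote the resulting realization of all of $C$, including the auxiliary fields. The action is
\be\label{eq:action}
S(e)=\tfrac12\,\omega(Qe,e)+\sum_{g,n}\frac{\hbar^g}{n!}\,I_{g,n}\big((fe)^n\big).
\ee

\subsection{Interactions}
Let $\Delta$ and $(\cdot,\cdot)$ be the BV operator and the antibracket of $\Omega$, and let $S_2$ be the first term of (\ref{eq:action}). We have $(S_2,S_2)=0$ because $Q^2=0$, and $\Delta S_2=0$ because $Q$ has degree one. The bracket with $S_2$ acts as $Q$. Since $f$ is a linear chain map, the chain rule and (\ref{eq:fOmega}) give
\[
(S_2,I\circ f)=(QI)\circ f,\qquad \Delta(I\circ f)=(\Delta_PI)\circ f,\qquad (I\circ f,I\circ f)=(I,I)_P\circ f .
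\]
Thus, by (\ref{eq:QME}),
\be\label{eq:master}
\hbar\Delta S+\tfrac12(S,S)=\Big(QI+\hbar\Delta_PI+\tfrac12(I,I)_P\Big)\circ f=0 .
\ee

In a Feynman diagram of (\ref{eq:action}), each internal line carries $f_*\Pi_E=\Pi$, and each external state $e$ enters as $fe$. The diagram is therefore identical to the corresponding diagram built from $I$ and $\Pi$. The identities $f_*\Omega=P$ and $f_*\Pi_E=\Pi$ hold at each level and each momentum, where they involve finite sums. So neither (\ref{eq:master}) nor the Feynman rules raise any question of convergence beyond those of the original theory.

The operators in section \ref{sec:kinetic} and appendix \ref{app:pco} are built from a fixed number of factors of $Q$, $G$, $\ti G$, picture changing operators and momentum independent maps. Their orders are thus bounded independently of the level. This remains true after lemma \ref{lem:aux} and the passage to Darboux form. We have proved the following.

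\begin{Thm}\label{thm:main}
Consider a background as in section \ref{sec:states}, with vertices as in (A), and let $\nu$ be given by (\ref{eq:nu}). The action (\ref{eq:action}) has the following properties.
\begin{itemize}
\item[(i)] There are finitely many component fields at each level. The symplectic form is constant and non-degenerate. The kinetic operator and $f$ are real Poincar\'e covariant differential operators, of order bounded uniformly in the level.
\item[(ii)] It satisfies the quantum BV master equation. With the propagator $\Pi_E$, its Feynman diagrams equal those built from $I$ and $\Pi$, at every genus.
\item[(iii)] At every real momentum $p\ne0$, the map $f$ is surjective on BRST cohomology. If $\nu=0$, it is an isomorphism. Otherwise the only spurious states are those of $\nu$ massless chiral forms, together with their antifields. Their kinetic term has the physical sign, and they drop out of all vertices.
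\end{itemize}
\end{Thm}

In particular, there are no spurious states for type IIA in ten dimensions or in any four dimensional background. There are $35$ for type IIB in ten dimensions. For type IIB on K3 we have $\{n_+,n_-\}=\{4,20\}$, which gives $48$.

\subsection{Algebraic structure}
The contraction maps of an endomorphism operad depend only on a bivector. So $P$ and $\Omega$ define twisted modular operads $\mathcal E[C,Q,P]$ and $\mathcal E[E,Q,\Omega]$, colored by the four sectors. Equation (\ref{eq:fOmega}) says that pulling back multilinear maps along $f$ is a morphism
\[
f^*:\mathcal E[C,Q,P]\longrightarrow\mathcal E[E,Q,\Omega].
\]
By (\ref{eq:master}), the vertices $f^*I_{g,n}$ form a loop homotopy Lie algebra \cite{Markl}, in the $\mathcal N=1$ version of \cite{JM}. Its symplectic form is local and non-degenerate in all four sectors, also on-shell.

The genus zero products $l_n^E$ and $l_n^C$ are obtained by contracting one input of a vertex with $\Omega$ and $P$ respectively. Equation (\ref{eq:fOmega}) gives
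\[
f\circ l_n^E=l_n^C\circ f^{\otimes n}.
\]
Hence $f$ is a strict $L_\infty$-morphism. It maps each classical solution of (\ref{eq:action}) to a solution of the interacting equation of motion of \cite{Sen}.

\section{Spurious States and Chiral Forms}\label{sec:bound}
It remains to show that the chiral forms in theorem \ref{thm:main} cannot be removed. We allow a larger class of competitors than local realizations. Let $C$ now denote the sum of the massless levels of all sectors. Let $E$ be any free BV theory that is acyclic at generic momentum, with a local chain map $f:E\to C$ satisfying $f_*\Omega=P$. The sectors may mix, and the propagator may have poles of any order.

We choose the line $p(s)$ in the $(0,1)$-plane, so that it is fixed by $\mathrm{Spin}(D-2)$. The massless states of $E$ are counted by $H^1(E_\cO)$. For simple poles this is the usual count by (\ref{eq:bock}). A double pole is counted twice, as appropriate for a field equation $\Box^2\phi=0$.

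\begin{Thm}\label{thm:bound}
Let $D=6$ or $10$. The kernel of $H^1(E_\cO)\to H^1(C_\cO)$ contains at least $\nu$ irreducible summands isomorphic to $\sigma_+$ or $\sigma_-$. The number of spurious states in theorem \ref{thm:main} is therefore minimal.
\end{Thm}

\begin{proof}
Let $\mathsf K=\omega Q:E^0\to(E^0)^\vee$ be the kinetic operator of the classical fields. The module $H^1(E_\cO)$ is torsion. It is contained in $\operatorname{coker}\mathsf K$, and the quotient embeds in the free module $E^2_\cO$. So $H^1(E_\cO)$ is the torsion submodule of $\operatorname{coker}\mathsf K$.

Restrict $\mathsf K$ to the bosonic fields and to the multiplicity space of $\sigma_\pm$. This gives Hermitian matrices $\mathsf K_\pm(s)$. Let $N_\pm$ be the dimension of the torsion of their cokernels, and let $2\tau_\pm$ be the jump of their signatures at $s=0$. By lemma \ref{lem:sig} in appendix \ref{app:sig},
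\be\label{eq:tau}
\tau_+=\tau_- .
\ee

Let $\mu_\pm$ be the multiplicity of $\sigma_\pm$ among the physical states. The massless NS-NS states lie in products of two vectors or scalars, so they contribute equally to $\mu_+$ and $\mu_-$. The fermions do not contribute. Section \ref{sec:massless} then gives $|\mu_+-\mu_-|=\nu$.

By (B) there are sources $j_a\in(C^0)^\vee_\cO$, $1\le a\le\mu_\pm$, in the multiplicity space of $\sigma_\pm$, with
\[
Q^\dagger j_a=0,\qquad s\,j_a^\dagger\Pi j_{a'}=\epsilon\,\delta_{aa'}+O(s).
\]
Define $z_a=\Omega f^\dagger b^\dagger j_a\in E^0_\cO$. We use $\{Q,b\}=s$, the closedness of $\Omega$, and $f\Omega f^\dagger=P$. Up to signs that depend only on degrees,
\[
\mathsf Kz_a=s\,f^\dagger j_a,\qquad fz_a=Pb^\dagger j_a=s\,\Pi j_a .
\]
It follows that $z_a^\dagger\mathsf Kz_{a'}=\epsilon' s\,\delta_{aa'}+O(s^2)$, with the same sign $\epsilon'$ for both chiralities.

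The functionals $z\mapsto s^{-1}z_a^\dagger\mathsf Kz$ are regular at $s=0$, and their matrix on the $z_{a'}$ is invertible. The span of the $z_a$ and the joint kernel of these functionals are thus complementary and $\mathsf K$-orthogonal. Let $N'_\pm$ and $\tau'_\pm$ be the invariants of $\mathsf K_\pm$ on the joint kernel. Then
\[
N_\pm=\mu_\pm+N'_\pm,\qquad \tau_\pm=\epsilon'\mu_\pm+\tau'_\pm .
\]
The normal form (\ref{eq:diag}) gives $|\tau'_\pm|\le N'_\pm$. With (\ref{eq:tau}) we conclude that
\[
N'_++N'_-\ \geq\ |\tau'_+-\tau'_-|=|\mu_+-\mu_-|=\nu .
\]
The representation $\sigma_\pm$ occurs at least $N_\pm$ times in $H^1(E_\cO)$ and exactly $\mu_\pm$ times in $H^1(C_\cO)$. So it occurs at least $N'_\pm$ times in the kernel.
\end{proof}

\section{Outlook}
We have constructed a quantum master action for the type II string with a local kinetic term and a local symplectic form. The connection with self-duality suggested in \cite{JM} turns out to be exact. The net number of chiral forms is the only obstruction to a local kinetic term with the physical spectrum, and the massive levels play no part in it. Theorem \ref{thm:bound} assumes finitely many massless fields, so it does not restrict actions such as that of \cite{Berkovits}.

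Our comparison of spectra excludes zero momentum in the massless R-R sector, where the cohomology depends on the picture \cite{BZ} and $f$ is not an isomorphism. For example, (\ref{eq:action}) has no nine-form potential, so the Romans mass is not one of its moduli. It would be interesting to include this sector, and to extend the construction to open-closed theories, where D-branes couple to the potentials directly.

We also needed the vertices on all of $C$, because the map (\ref{eq:fhat}) leaves the restricted state space of \cite{JM} in degrees two and higher. Sen's vertices have this property. Applying the construction to vertices defined on supermoduli space \cite{JM,Moosavian} requires extending them to $C$, which we have not done here.

\appendix

\section{Picture Changing Operators}\label{app:pco}
We use the following facts from \cite[section 3.1]{EOT}. On the small Hilbert space at picture $-\frac32$, the operator $\Theta(\beta_0)$ is well defined, with values in the large Hilbert space. It satisfies $\eta_0\Theta(\beta_0)=1$ there, and its graded commutator with $Q$ is the operator (\ref{eq:X}). The zero mode $\xi_0$ has the same properties with $X_0$ in place of $X$. Consequently
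\[
\kappa=\xi_0-\Theta(\beta_0)
\]
maps into the small Hilbert space, and $X_0-X=[Q,\kappa]$. The operator $\kappa$ has weight zero and involves only the superghosts. It is therefore independent of the momentum, Lorentz invariant, and graded commutes with $b_0$ and $\ti b_0$.

Let a prime denote the quantities of section \ref{sec:states} formed with $X_0$. Then $\cG'-\cG=[Q,\kappa']$, where $\kappa'=\kappa$, $\ti\kappa$ and $\kappa\ti X_0+X\ti\kappa$ in the R-NS, NS-R and R-R sector. In each case $\kappa'$ is local and graded commutes with $b_0$ and $\ti b_0$. Hence $h=\pm b_0^-\kappa'\,\bpz^{-1}$ is a local bivector on $C$ of degree zero, and for the appropriate sign $P'-P=Q\cdot h$. With $b$ acting on the first leg,
\[
\Pi'-\Pi=\frac{b\,(Q\cdot h)}{L}=h-Q\cdot\frac{bh}{L}.
\]
The left hand side is real and symmetric, so we may replace $h$ and $bh$ by their real symmetric parts. Thus $\Pi'-\Pi$ is negligible.

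\section{Signatures of Covariant Kinetic Operators}\label{app:sig}
Every Hermitian matrix over $\cO$ is congruent to
\be\label{eq:diag}
\operatorname{diag}(\epsilon_1s^{a_1},\dots,\epsilon_ks^{a_k},0,\dots,0),\qquad \epsilon_i=\pm1,\quad a_i\geq0 .
\ee
Indeed, by polarization the lowest order of vanishing among the entries is attained by the norm of some vector. This vector splits off orthogonally. We rescale it by the square root of a positive unit and continue by induction. In terms of (\ref{eq:diag}), the torsion of the cokernel has dimension $N=\sum_ia_i$. The signature jumps at $s=0$ by $2\tau$, where $\tau$ is the sum of the $\epsilon_i$ with $a_i$ odd. In particular $|\tau|\le N$.

The next lemma is a form of the obstruction of \cite{MS}.

\begin{Lem}\label{lem:sig}
Let $D=6$ or $10$, and let $\mathsf K$ be a real, formally symmetric, Lorentz covariant differential operator with constant coefficients on finitely many bosonic fields. For real $p$ in the $(0,1)$-plane, let $\mathrm{sig}_\pm(p)$ be the signature of $\mathsf K(p)$ on the multiplicity space of $\sigma_\pm$. Then $\mathrm{sig}_+(p)=\mathrm{sig}_-(p)$ whenever $p^2\neq0$. In particular $\tau_+=\tau_-$.
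\end{Lem}

\begin{proof}
The matrix $\mathsf K(p)$ is Hermitian, and $\mathsf K(-p)=\overline{\mathsf K(p)}$. The representations $\sigma_\pm$ are real and absolutely irreducible, so $\mathrm{sig}_\pm(-p)=\mathrm{sig}_\pm(p)$. Boosts in the $(0,1)$-plane commute with $\mathrm{Spin}(D-2)$ and preserve both signatures. We may thus assume that $p^0=0$ or $p^1=0$.

The rotation by $\pi$ in the $(1,2)$-plane then sends $p$ to $\pm p$. It reflects one transverse direction, and hence exchanges $\sigma_+$ and $\sigma_-$. Therefore $\mathrm{sig}_+(p)=\mathrm{sig}_-(\pm p)=\mathrm{sig}_-(p)$. The two signatures agree on both sides of $s=0$, so their jumps agree.
\end{proof}

\end{document}
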